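\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\occ}{\operatorname{occ}}
\newcommand{\maxocc}{\operatorname{maxocc}}
\newcommand{\ee}{\mathrm{e}}
\newenvironment{proof}{\medskip\noindent{\em Proof.\ \ }}{\hfill$\Box$\par\medskip}

\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Thm}{Theorem}
\newtheorem{Que}{Question}

\title{\bf Computational Hardness\\ of Most Frequent Subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A most frequent subword of a word $w$ is a word that occurs in $w$, as a
scattered subsequence, as often as possible. Fang raised the question of
whether one can decide in polynomial time if this number of occurrences
reaches a given bound. We prove that the problem is NP-complete, already
over two letters. For binary words of length $n$ and every
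$\varepsilon>0$, it is even NP-hard to approximate the number within a
factor $2^{n^{1-\varepsilon}}$. This is close to best possible, since a
factor $2^{O(n\log\log n/\log n)}$ can be achieved in polynomial time.
\end{abstract}

\section{Introduction}

The number of {\em occurrences} of a word $u$ as a {\em subword} of a word
$w=w_1\ldots w_n$ is
\[
\occ(w,u):=\#\{\,i_1<i_2<\cdots<i_{|u|}:\ w_{i_1}w_{i_2}\ldots w_{i_{|u|}}=u\,\}.
\]
Equivalently, $\occ(w,u)$ is the number of ways to obtain $w$ by shuffling
$u$ with some other word. We study the quantity
\[
\maxocc(w):=\max_u\,\occ(w,u).
\]
A word $u$ attaining the maximum is a {\em most frequent subword} of $w$.

The numbers $\occ(w,u)$ are classical in combinatorics on words
\cite[Chapter~6]{Lot} and in the analysis of algorithms \cite{FSV}. They
also describe the deletion channel: if each letter of $w$ is deleted
independently with probability $1/2$, then the output is $u$ with
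probability $2^{-n}\occ(w,u)$. Thus the most frequent subwords are the most
likely outputs.

For a given $u$, dynamic programming computes $\occ(w,u)$ in polynomial
time. Fang \cite{Fang} asked about the complexity of maximizing over $u$:
\begin{quote}
{\sc Frequent Subword.} Given a word $w$ and a positive integer $T$ written
in binary, is $\maxocc(w)\ge T$?
\end{quote}
This question motivated his study of the {\em subword entropy}
$\log_2\maxocc(w)$. He found most frequent subwords of the periodic words
$(01)^m$, $(0011)^m$ and $(000111)^m$, and left open whether
{\sc Frequent Subword} can be solved in polynomial time.

Two neighboring problems are known to be NP-hard. One is to find a longest
common subword of many words \cite{Mai}. The other is to find the most
probable output of a probabilistic automaton or hidden Markov model
\cite{CH,LP}; Lyngs\o\ and Pedersen \cite{LP} reduce the clique problem to
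it, as we shall do here. In both problems the input can subject one
candidate to many tests side by side. A single word offers no evident way
to do this, because its tests come one after another and a subword may
answer each of them separately. We get around this difficulty with long
periodic stretches. A frequent subword slides along such a stretch, so that
it meets the next test in many different alignments, and its number of
occurrences records how many of these alignments pass.

Section~\ref{sec-bin} collects three estimates for binomial coefficients
and factorials. In Section~\ref{sec-runs} we count occurrences run by run,
and in Section~\ref{sec-per} we apply this count to the periodic stretches.
Section~\ref{sec-graph} turns a graph into a test word, using a device of
Codenotti, Gerace and Vigna \cite{CGV}. In Section~\ref{sec-main} we prove
that {\sc Frequent Subword} is NP-complete for binary words. More
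precisely, for every $\varepsilon>0$ it is NP-hard to distinguish between
\[
\maxocc(w)\ge T\qquad\mbox{and}\qquad
\maxocc(w)<T\cdot2^{-|w|^{1-\varepsilon}}.
\]
Section~\ref{sec-approx} gives the complementary approximation algorithm
and states two questions that remain.

The advantage of sliding can be seen in a small case. The word $(0011)^3$
matches every run of $(000111)^3$ in the best possible way, but a shorter
word, which is free to move, occurs more often:
\[
\occ\bigl((000111)^3,(0011)^3\bigr)=729,\qquad
\occ\bigl((000111)^3,(0011)^2\bigr)=1377.
\]

\section{Binomial Estimates}
\label{sec-bin}

In Sections~\ref{sec-bin}--\ref{sec-main}, $\sigma$ denotes an integer
larger than a suitable absolute constant, and
\[
g:=\lceil10\ln\sigma\rceil,\qquad \eta:=3^{-g}\le\sigma^{-10},\qquad
Q:=\ee^{\sigma^2}/\sigma.
\]
All constants implied by the $O$-notation in these sections are absolute.
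We write
\[
\beta(\ell):=\binom{\ell}{\lfloor\ell/2\rfloor},\qquad
f(\ell,s):=\binom{\ell}{s}\Big/\beta(\ell),\qquad B:=\beta(2g+1),
\]
so that $f(\ell,s)\le1$ and $2^\ell\le(\ell+1)\beta(\ell)$.

\begin{Lem}
\label{L-f}
We have
\[
f(2g,g)=f(2g+1,g)=f(2g+1,g+1)=f(2g+2,g+1)=1.
\]
If $s\notin\{g,g+1\}$, then $f(2g+1,s)\le g/(g+2)$. For every $s$,
\[
f(2g,s)\,f(2g+2,s)\le1-\frac1{g+2}.
\]
\end{Lem}

\begin{proof}
The first two assertions follow from the symmetry and unimodality of the
binomial coefficients, since $f(2g+1,g-1)=g/(g+2)$. For the last one, note
that $f(2g,s)\le g/(g+1)$ if $s\ne g$, while $f(2g+2,g)=(g+1)/(g+2)$.
\end{proof}

\begin{Lem}
\label{L-rho}
The number
\[
\rho:=\frac1{B^3}\left[\binom{4g+2}{g+1}-B\right]
\]
satisfies $7^{-g}\le\rho\le6^{-g}$.
\end{Lem}

\begin{proof}
By Stirling's formula, $\rho^{1/g}\to(256/27)/4^3=4/27$ as $g\to\infty$.
\end{proof}

\begin{Lem}
\label{L-poisson}
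If $t$ is an integer with $|t-\sigma^2|\le\sigma$, then
$\sigma^{2t}/t!\ge Q/11$.
\end{Lem}

\begin{proof}
From $t!\le\ee\sqrt t\,(t/\ee)^t$ and $\ln(\sigma^2/t)\ge1-t/\sigma^2$ we
get
\[
\frac{\sigma^{2t}}{t!}\ge\frac{\exp(2t-t^2/\sigma^2)}{\ee\sqrt t}
=\frac{\exp\bigl(\sigma^2-(t-\sigma^2)^2/\sigma^2\bigr)}{\ee\sqrt t}
\ge\frac{Q}{\ee^2\sqrt2},
\]
and $\ee^2\sqrt2<11$.
\end{proof}

\section{Occurrences and Runs}
\label{sec-runs}

A {\em factor} of a word is a block of consecutive letters, and a {\em run}
is a maximal factor consisting of one repeated letter. Cutting an
occurrence in two gives the familiar rule \cite[Chapter~6]{Lot}
\begin{equation}
\label{split}
\occ(ww',u)=\sum_{u=xy}\occ(w,x)\occ(w',y),
\end{equation}
where $x$ and $y$ may be empty.

Until Section~\ref{sec-approx} the alphabet is $\{0,1\}$. If the runs of
$w$ have lengths $\ell_1,\ldots,\ell_m$, we put
\[
\beta(w):=\beta(\ell_1)\cdots\beta(\ell_m),\qquad
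Z(w,u):=\occ(w,u)/\beta(w).
\]
When $w$ ends with $1$ and $w'$ begins with $0$, we have
$\beta(ww')=\beta(w)\beta(w')$. In that case (\ref{split}) also holds with
$Z$ in place of $\occ$.

\begin{Prop}
\label{P-runs}
Let $w$ and $v$ be non-empty words with the same first letter and the same
last letter, and with run lengths $\ell_1,\ldots,\ell_m$ and
$s_1,\ldots,s_r$ respectively. Put $t:=(m-r)/2$. Then
\[
Z(w,v)=\sum_{\substack{k_0+\cdots+k_r=t\\ k_0,\ldots,k_r\ge0}}\
\prod_{i=1}^{2k_0}\frac1{\beta(\ell_i)}\ \prod_{j=1}^r a(i_j,k_j,s_j),
\]
where $i_1:=2k_0+1$, $i_{j+1}:=i_j+2k_j+1$, and
\[
a(i,k,s):=
\frac{\displaystyle\binom{\ell_i+\ell_{i+2}+\cdots+\ell_{i+2k}}{s}
-\binom{\ell_{i+2}+\cdots+\ell_{i+2k}}{s}}
{\beta(\ell_i)\beta(\ell_{i+1})\cdots\beta(\ell_{i+2k})}.
\]
In particular, $a(i,0,s)=f(\ell_i,s)$ for $s\ge1$.
\end{Prop}

\begin{proof}
Given an occurrence, let $i_j$ be the index of the run of $w$ that receives
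the first letter of the $j$-th run of $v$, and let $i_{r+1}:=m+1$. The
letters of successive runs alternate, so $i_1$ and all the differences
$i_{j+1}-i_j$ are odd and positive. This defines $k_0,\ldots,k_r$, and
their sum is $t$. The $j$-th run of $v$ occupies $s_j$ positions in the
runs $i_j,i_j+2,\ldots,i_j+2k_j$ of $w$, at least one of them in the run
$i_j$. The numerator of $a(i_j,k_j,s_j)$ counts these sets of positions.
Conversely, any choice of one such set for each $j$ is an occurrence with
the given $k_0,\ldots,k_r$. It remains to divide by $\beta(w)$.
\end{proof}

{\em Example.} For $w=(000111)^3$ and $v=(0011)^2$ we have $t=1$ and
$a(i,1,2)=(15-3)/27=4/9$. Hence $Z(w,v)=1/9+4\cdot4/9=17/9$ and
$\occ(w,v)=3^6\cdot17/9=1377$.

\begin{Def}
A {\em $g$-word} is a non-empty word all of whose runs have length $2g$,
$2g+1$ or $2g+2$.
\end{Def}

For a $g$-word we have
\begin{equation}
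\label{small}
\frac1{\beta(\ell_i)}\le\eta,\qquad
\sum_{s\ge1}a(i,0,s)\le2g+3,\qquad
\sum_{s\ge1}a(i,k,s)\le\eta^k\quad(k\ge1).
\end{equation}
Indeed, $2^{\ell_i}/\beta(\ell_i)\le2g+3$ and
$1/\beta(\ell_i)\le(2g+3)4^{-g}$. The sum over $s$ of the numerators of
$a(i,k,s)$ is at most $2^{\ell_i+\ell_{i+2}+\cdots+\ell_{i+2k}}$. Therefore
$\sum_s a(i,k,s)\le(2g+3)^{2k+1}4^{-gk}$, and (\ref{small}) follows because
$(2g+3)^34^{-g}\le\eta$.

These bounds show that sliding is negligible in a $g$-word with few runs.

\begin{Cor}
\label{C-rigid}
Let $w$ be a $g$-word with run lengths $\ell_1,\ldots,\ell_b$, where
$3\le b\le1/\eta$. If $v$ has the same first letter as $w$ and has exactly
$b$ runs, of lengths $s_1,\ldots,s_b$, then
$Z(w,v)=\prod_{i=1}^b f(\ell_i,s_i)$. For every other word $v$ we have
$Z(w,v)\le b\eta$.
\end{Cor}

\begin{proof}
Suppose first that Proposition~\ref{P-runs} applies. The case $t=0$ gives
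the product, and $t<0$ gives zero. If $t\ge1$, there are at most
$(r+1)^t\le b^t$ terms, each at most $\eta^t$ by (\ref{small}), so that
$Z(w,v)\le b\eta$. In all three cases $Z(w,v)\le1$, and this bound equally
holds for $g$-words with fewer than $b$ runs.

If $v$ and $w$ have different first letters, then no occurrence uses the
first run of $w$, and likewise at the other end. We delete the one or two
unusable runs and apply the bound just proved. By (\ref{small}) this gives
$Z(w,v)\le\eta$. Finally, if $v$ is empty then $Z(w,v)=1/\beta(w)\le\eta$.
\end{proof}

\section{Occurrences in Powers of $0^{2g+1}1^{2g+1}$}
\label{sec-per}

We next consider a $g$-word with so many runs that sliding does matter.

\begin{Def}
Let $m$ be the least even integer with $m\ge\sigma^2/\rho$, and let
\[
U:=(0^{2g+1}1^{2g+1})^{m/2},\qquad r_0:=m-2\sigma^2.
\]
\end{Def}

By Lemma~\ref{L-rho} and the choice of $g$,
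\begin{equation}
\label{m-size}
\sigma^2\le m\rho\le\sigma^2+1,\qquad
m\eta^2\le(\sigma^27^g+2)\,9^{-g}\le1,\qquad m=\sigma^{O(1)}.
\end{equation}

We shall see that the largest values of $Z(U,v)$ are of order $Q$, and that
they arise when $v$ has $r_0+O(\sigma)$ runs. The tools are a generating
function and a saddle-point bound \cite[Chapter~VIII]{FS}, as in Fang's
treatment of $(000111)^m$ \cite{Fang}. Here, however, the bound has to hold
for all $v$ at once.

For the word $U$, the number $a(i,k,s)$ does not depend on $i$. We call it
$a_s(k)$; thus
\[
a_s(k)=\frac1{B^{2k+1}}
\left[\binom{(k+1)(2g+1)}{s}-\binom{k(2g+1)}{s}\right].
\]
This formula, and the bounds (\ref{small}), make sense for all $k\ge0$. Put
$A_s(z):=\sum_{k\ge0}a_s(k)z^k$. Then $a_{g+1}(1)=\rho$, and (\ref{small})
gives
\begin{equation}
\label{sumA}
\sum_{s\ge1}A_s(2)=O(g).
\end{equation}

\begin{Prop}
\label{P-upper}
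If $v$ is a word with $r\ge1$ runs, the last of which has length $s$, then
\[
Z(U,v)=O\bigl(Q\,A_s(2)\,\ee^{-|r-r_0|/(2\sigma)}\bigr).
\]
\end{Prop}

\begin{proof}
Let $h(\theta):=\max(1/2,\cos\theta)$. We claim that for
$z=R\ee^{\mathrm i\theta}$ with $0<R\le2$, and for every $q\ge1$,
\begin{equation}
\label{A-bound}
|A_q(z)|\le\exp\bigl(\rho Rh(\theta)+9\eta^2\bigr).
\end{equation}
By (\ref{small}), the terms of $A_q(z)$ with $k\ge1$ contribute at most
$4\eta$ in absolute value, and those with $k\ge2$ at most $8\eta^2$. We use
Lemma~\ref{L-f} for the constant term and distinguish three cases.
\begin{itemize}
\item[(i)] If $q\notin\{g,g+1\}$, then $|A_q(z)|\le g/(g+2)+4\eta\le1$.
\item[(ii)] If $q=g$, then $a_g(1)\le\rho/2$ because
$\binom{4g+2}{g}\le\frac12\binom{4g+2}{g+1}$. Hence
$|A_g(z)|\le1+\rho R/2+8\eta^2$.
\item[(iii)] If $q=g+1$, then $|A_q(z)|\le|1+\rho z|+8\eta^2$. Here
$|1+\rho z|\le\exp(\rho R\cos\theta+2\rho^2)$, and $2\rho^2\le\eta^2$.
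\end{itemize}
In each case (\ref{A-bound}) follows.

If $v$ and $U$ differ in their first or last letter, delete the
corresponding end run of $U$. This leaves $\occ(U,v)$ unchanged and can
only increase $Z$. Let $m'\in\{m-2,m-1,m\}$ be the number of remaining
runs. We may assume that $r\le m'$, since otherwise $Z(U,v)=0$. With
$t:=(m'-r)/2$, and with $s_1,\ldots,s_r=s$ the run lengths of $v$,
Proposition~\ref{P-runs} gives
\[
Z(U,v)\le[z^t]\ \frac1{1-z/B^2}\prod_{j=1}^rA_{s_j}(z).
\]
We apply Cauchy's formula on the circle of radius $R:=\ee^{\pm1/\sigma}$,
taking the upper sign if $t\ge\sigma^2$ and the lower sign otherwise. On
this circle $|1-z/B^2|^{-1}\le2$ and $|A_s(z)|\le A_s(2)$. We bound the
other $r-1\le m$ factors by (\ref{A-bound}), whose right-hand side is at
least $1$. In view of (\ref{m-size}),
\[
Z(U,v)=O\left(A_s(2)\,R^{-t}\ee^{\sigma^2R}
\int_{-\pi}^{\pi}\ee^{-\sigma^2R(1-h(\theta))}\,d\theta\right).
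\]
The integral is $O(1/\sigma)$, because $R\ge1/2$ and
$1-h(\theta)\ge\theta^2/(2\pi^2)$ on $[-\pi,\pi]$. Moreover
$\sigma^2R\le\sigma^2\pm\sigma+1$, so that
\[
R^{-t}\ee^{\sigma^2R}\le\exp\bigl(\sigma^2+1-|t-\sigma^2|/\sigma\bigr).
\]
Since $|t-\sigma^2|\ge|r-r_0|/2-1$, the result follows.
\end{proof}

\begin{Prop}
\label{P-lower}
Let $v$ begin with $0$ and have $m-2t$ runs, where $t$ is an integer with
$|t-\sigma^2|\le\sigma$. Suppose that at most $2\sigma$ of these runs have
length $g$ and that all the others have length $g+1$. Then
$Z(U,v)\ge Q/12$.
\end{Prop}

\begin{proof}
Let $r'$ be the number of runs of length $g+1$. Then
$r'-t\ge m-7\sigma^2$. In Proposition~\ref{P-runs}, keep only the terms in
which $t$ of these $r'$ runs have $k_j=1$, all other $k_j$ being zero. By
Lemma~\ref{L-f} each such term equals $\rho^t$. Therefore
\[
Z(U,v)\ge\binom{r'}{t}\rho^t\ge\frac{\bigl((m-7\sigma^2)\rho\bigr)^t}{t!}
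\ge(1-7\rho)^t\,\frac{\sigma^{2t}}{t!}.
\]
Now $(1-7\rho)^t\ge1-14\sigma^2\rho\ge11/12$, and Lemma~\ref{L-poisson}
applies.
\end{proof}

\section{Representation of Graphs by Words}
\label{sec-graph}

Let $G$ be a simple graph on the vertices $1,\ldots,\nu$, with $\nu$ large,
and let $\omega$ be the size of its largest clique. From now on we take
\[
\sigma:=21\nu^6,\qquad p_i:=i+4\nu i^2+16\nu^3i^3\quad(1\le i\le\nu),
\]
so that $1\le p_i\le\sigma$. Let
\[
S:=\{\,p_i-p_j:\ \mbox{$i$ and $j$ are adjacent in $G$}\,\}.
\]
The next lemma is the argument by which Codenotti, Gerace and Vigna
\cite{CGV} transferred the clique problem to circulant graphs. We include
the proof for our choice of the $p_i$.

\begin{Lem}
\label{L-clique}
If the difference of any two distinct elements of a set
$J\subset\mathbb Z$ lies in $S$, then $|J|\le\omega$.
\end{Lem}

\begin{proof}
A sum $p_i+p_j+p_k$ determines $i+j+k$, $i^2+j^2+k^2$ and $i^3+j^3+k^3$,
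since $3\nu<4\nu$ and $3\nu+12\nu^3<16\nu^3$. By Newton's identities it
determines the multiset $\{i,j,k\}$.

We may assume that $0\in J$ and $|J|\ge2$. Represent each non-zero element
$p_i-p_j$ of $J$ by the pair $(i,j)$ of adjacent vertices. If $(i,j)$ and
$(k,l)$ represent two different elements, then
$(p_i-p_j)-(p_k-p_l)=p_x-p_y$ for some adjacent $x$ and $y$. Hence
$\{i,l,y\}=\{j,k,x\}$ as multisets. As $i\ne j$, $k\ne l$ and $x\ne y$,
there are two possibilities: either $i=k$ and $(x,y)=(l,j)$, or $j=l$ and
$(x,y)=(i,k)$. So any two of our pairs agree in exactly one coordinate, and
their other coordinates are adjacent.

A pair that agrees in one coordinate with each of $(i,j)$ and $(i,l)$,
where $j\ne l$, must have first coordinate $i$. Thus all the pairs have the
same first coordinate, or all have the same second coordinate. That vertex
and the $|J|-1$ remaining coordinates form a clique.
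\end{proof}

\begin{Def}
\label{D-test}
Let $\chi:\mathbb Z\to\{-1,0,1\}$ have period $2\sigma+1$, with
\[
\chi(c):=\begin{cases}
\phantom{-}1&\mbox{if $c=0$,}\\
-1&\mbox{if $1\le c\le\sigma$ and $c\notin S$,}\\
\phantom{-}0&\mbox{for the other $c$ with $0\le c\le2\sigma$.}
\end{cases}
\]
Put $H:=g(g+2)$ and $L:=H(2\sigma+1)$. The {\em test word} of $G$ is
\[
W:=\prod_{c=0}^{L-1}0^{2g+1}1^{2g+1+\chi(c)}.
\]
\end{Def}

The word $W$ is a $g$-word with $b:=2L=O(g^2\sigma)$ runs. Since
$\eta\le\sigma^{-10}$, Corollary~\ref{C-rigid} applies to it, and
\begin{equation}
\label{W-small}
(|W|+1)\,b\eta\le1/\sigma.
\end{equation}
By Lemma~\ref{L-f}, a run of $W$ with $\chi=1$ prefers to receive $g+1$
letters, a run with $\chi=-1$ prefers $g$ letters, and all the other runs
are indifferent between the two. The following lemmas measure how many
nearby alignments of one word can satisfy these preferences.

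\begin{Lem}
\label{L-few}
Let $u$ be any word. Let $F(j)$ be the largest value of $Z(W,y)$ over the
factors $y$ of $u$ that have $b$ runs and begin with a $0$ lying in the
$j$-th run of $u$. If there is no such factor, put $F(j):=0$. Then the sum
of $F(j)$ over any $2\sigma$ consecutive integers $j$ is at most $3\omega$.
\end{Lem}

\begin{proof}
Let $s_1,s_2,\ldots$ be the run lengths of $u$. All runs of a factor, other
than its first and last, are whole runs of $u$. Since $\chi(L-1)=0$,
Corollary~\ref{C-rigid} shows that whenever $F(j)>0$,
\begin{equation}
\label{F-prod}
F(j)\le\prod_{\substack{0\le c<L\\ \chi(c)\ne0}}
f\bigl(2g+1+\chi(c),\,s_{j+2c+1}\bigr)\le1.
\end{equation}

Call $j$ {\em good} if $F(j)>1/\sigma$, and let $j<j'$ be good indices in
the given interval. Both index runs of zeros, so $j'=j+2d$ with
$1\le d\le\sigma$. Suppose that $d\notin S$. For each of the $H$ values
$c\in[0,L)$ with $\chi(c)=1$ we then have $c+d<L$ and $\chi(c+d)=-1$. The
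run length $s:=s_{j'+2c+1}=s_{j+2(c+d)+1}$ contributes $f(2g+2,s)$ to the
product (\ref{F-prod}) for $j'$, and $f(2g,s)$ to the product for $j$. By
Lemma~\ref{L-f},
\[
F(j)F(j')\le\Bigl(1-\frac1{g+2}\Bigr)^H\le\ee^{-g}\le\sigma^{-10},
\]
which is impossible for good indices. Hence $d\in S$.

By Lemma~\ref{L-clique} the interval therefore contains at most $\omega$
good indices. They contribute at most $\omega$ to the sum, and the other
indices contribute at most $2$.
\end{proof}

Let us call each of the two words $0^{g+1}1^g$ and $0^{g+1}1^{g+1}$ a
{\em cell}.

\begin{Lem}
\label{L-many}
There are a set $P\subset\{1,\ldots,\sigma\}$ with $|P|=\omega$ and a word
$Y$ made of $L+\sigma$ cells, numbered from $0$, with the following
property. For every $p\in P$, the factor $Y_p$ formed by the cells
$p,\ldots,p+L-1$ satisfies $Z(W,Y_p)=1$.
\end{Lem}

\begin{proof}
Let $P$ consist of the $p_i$ with $i$ in a largest clique. Let the $k$-th
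cell of $Y$ be $0^{g+1}1^{g+1}$ if $\chi(k-p')=1$ for some $p'\in P$, and
$0^{g+1}1^g$ otherwise.

Fix $p\in P$ and $0\le c<L$. If $\chi(c)=1$, then the cell $p+c$ has $g+1$
ones. Conversely, if this cell has $g+1$ ones, then $c\equiv p'-p$ modulo
$2\sigma+1$ for some $p'\in P$. The difference $p'-p$ is zero, or a
positive element of $S$, or a number in $[-\sigma,-1]$. In each case
$\chi(c)\ne-1$. So the cell $p+c$ has $g$ ones whenever $\chi(c)=-1$. By
Lemma~\ref{L-f}, every factor of the product in Corollary~\ref{C-rigid}
equals $1$.
\end{proof}

\section{Proof of the Hardness Theorem}
\label{sec-main}

With the graph $G$ we associate the word $V:=UW$. By (\ref{m-size}) its
length is $\nu^{O(1)}$, and it can be written down in polynomial time. Both
$U$ and $W$ begin with $0$ and end with $1$, so (\ref{split}) may be used
for $Z$ at every boundary between these words in $V^N$.

\begin{Thm}
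\label{T-estimate}
There is an absolute constant $C$ such that, for every sufficiently large
graph $G$ and every positive integer $N$,
\[
\frac1\omega\Bigl(\frac{\omega\,Q\,\beta(V)}{12}\Bigr)^N
\le\maxocc(V^N)\le\bigl(Cg^2\omega\,Q\,\beta(V)\bigr)^N.
\]
\end{Thm}

\begin{proof}
For the upper bound it suffices to show that every word $u$ satisfies
\begin{equation}
\label{row}
\sum_{v\ \mathrm{a\ prefix\ of}\ u}Z(V,v)\le Cg^2\omega Q.
\end{equation}
Indeed, (\ref{split}) and induction on $N$ then bound the sum of $Z(V^N,v)$
over the prefixes $v$ of any word by $(Cg^2\omega Q)^N$.

By (\ref{split}), the left-hand side of (\ref{row}) is the sum of
$Z(U,x)Z(W,y)$ over the pairs $(x,y)$ such that $xy$ is a prefix of $u$.
For each $x$, at most $|W|+1$ words $y$ contribute. The terms with $x$
empty thus add up to at most $|W|+1\le Q$.

Now fix a prefix $x$ with $r\ge1$ runs. The letter of $u$ that follows $x$,
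if there is one, lies in run $r$ or run $r+1$. The words $y$ that begin
with $0$ and have $b$ runs differ only in the length of their last run, and
$Z(W,y)=0$ if this length exceeds $2g+1$. All other $y$ are covered by
Corollary~\ref{C-rigid} and (\ref{W-small}). With $F$ as in
Lemma~\ref{L-few}, we obtain
\[
\sum_yZ(W,y)\le\Phi(r):=(2g+1)\bigl(F(r)+F(r+1)\bigr)+1/\sigma.
\]
By that lemma, the sum of $\Phi(r)$ over any $2\sigma$ consecutive values
of $r$ is $O(g\omega)$.

Different prefixes $x$ with $r$ runs have last runs of different lengths.
Proposition~\ref{P-upper} and (\ref{sumA}) therefore bound the sum of
$Z(U,x)$ over these prefixes by $O(gQ\,\ee^{-|r-r_0|/(2\sigma)})$. It
follows that the left-hand side of (\ref{row}) is at most
\[
Q+O(gQ)\sum_{r\ge1}\ee^{-|r-r_0|/(2\sigma)}\,\Phi(r).
\]
Cut the range of $r$ into the intervals
$[r_0+2\sigma k,\,r_0+2\sigma(k+1))$ with $k\in\mathbb Z$. The $k$-th
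interval contributes $O(\ee^{-|k|}g\omega)$ to the last sum. This proves
(\ref{row}).

For the lower bound, take $P$ and $Y$ from Lemma~\ref{L-many} and put
\[
X:=(0^{g+1}1^{g+1})^{m/2-\sigma^2-\sigma}.
\]
Fix $q_N\in P$, and let $u$ be the prefix of $(XY)^N$ that ends with the
factor $Y_{q_N}$ of the last copy of $Y$. Every choice of
$q_1,\ldots,q_{N-1}\in P$ gives a different factorization
\[
u=x_1Y_{q_1}\,x_2Y_{q_2}\cdots x_NY_{q_N},
\]
in which $Y_{q_i}$ is taken from the $i$-th copy of $Y$. Put $q_0:=\sigma$.
The word $x_i$ consists of the last $\sigma-q_{i-1}$ cells of $Y$, then
$X$, and then the first $q_i$ cells of $Y$. It has $m-2t$ runs with
$t=\sigma^2+q_{i-1}-q_i$, and at most $2\sigma$ of them have length $g$. So
$Z(U,x_i)\ge Q/12$ by Proposition~\ref{P-lower}, while $Z(W,Y_{q_i})=1$. By
(\ref{split}),
\[
Z(V^N,u)\ge\omega^{N-1}(Q/12)^N.
\]
Multiplying by $\beta(V^N)=\beta(V)^N$ completes the proof.
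\end{proof}

Since $g=O(\log\nu)$, Theorem~\ref{T-estimate} recovers the clique number
up to a factor $O(\log^2\nu)$. We combine this with the following
consequence of the PCP theorem \cite{FGLSS,ALMSS}:
\begin{quote}
There is a rational $\delta>0$ such that, given a graph $G$ on $\nu$
vertices and an integer $\kappa$ with $1\le\kappa\le\nu$, it is NP-hard
under polynomial-time many-one reductions to distinguish
$\omega\ge\kappa$ from $\omega\le\kappa\nu^{-\delta}$.
\end{quote}

\begin{Thm}
\label{T-main}
{\bf (Hardness Theorem)}
Let $\varepsilon>0$. Given a binary word $w$ and a positive integer $T$, it
is NP-hard to distinguish between
\[
\maxocc(w)\ge T\qquad\mbox{and}\qquad
\maxocc(w)<T\cdot2^{-|w|^{1-\varepsilon}}.
\]
In particular, {\sc Frequent Subword} is NP-complete over every alphabet
with at least two letters.
\end{Thm}

\begin{proof}
Let $(G,\kappa)$ be as above. Graphs of bounded size can be handled
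directly, so we assume that $\nu$ is large. The numbers $Q$ and $\beta(V)$
have $\nu^{O(1)}$ digits before the binary point. Hence we can compute in
polynomial time an integer $T_0$ with
\[
\tfrac12\,\kappa\nu^{-\delta/2}Q\,\beta(V)\le T_0
\le\kappa\nu^{-\delta/2}Q\,\beta(V).
\]
Put
\[
N:=|V|^{\lceil1/\varepsilon\rceil},\qquad w:=V^N,\qquad T:=T_0^N.
\]
These too can be computed in polynomial time. Also
$|w|=N|V|\le N^{1+\varepsilon}$, so that $N\ge|w|^{1-\varepsilon}$.

Suppose that $\omega\ge\kappa$. Since $\omega\le\nu\le2^N$,
Theorem~\ref{T-estimate} gives
\[
\maxocc(w)\ge\bigl(\kappa\,Q\,\beta(V)/24\bigr)^N\ge T.
\]
Suppose instead that $\omega\le\kappa\nu^{-\delta}$. Since $g=O(\log\nu)$,
it gives
\[
\maxocc(w)\le\bigl(2Cg^2\nu^{-\delta/2}\,T_0\bigr)^N\le(T_0/3)^N
<T\cdot2^{-|w|^{1-\varepsilon}}.
\]
This proves the hardness. The problem {\sc Frequent Subword} lies in NP,
because a witness $u$ has length at most $|w|$ and $\occ(w,u)$ can be
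computed in polynomial time.
\end{proof}

\begin{Cor}
\label{C-find}
Let $\varepsilon>0$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time
algorithm finds, for every binary word $w$, a word $u$ with
$\occ(w,u)\ge2^{-|w|^{1-\varepsilon}}\maxocc(w)$. In particular, it is
NP-hard to find a most likely output of the binary deletion channel with
deletion probability $1/2$ on a given input.
\end{Cor}

\begin{proof}
Comparing $\occ(w,u)$ with $T\cdot2^{-|w|^{1-\varepsilon}}$ would separate
the two cases of Theorem~\ref{T-main}.
\end{proof}

\section{Approximation and Open Questions}
\label{sec-approx}

\subsection{An Approximation Algorithm}

The exponent $1-\varepsilon$ in Theorem~\ref{T-main} cannot be replaced by
$1$, even at the cost of a small constant in front, unless
$\mathrm P=\mathrm{NP}$. To see this it is enough to optimize over short
blocks. The lower bound below is the supermultiplicativity observed in
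\cite{Fang}.

\begin{Thm}
\label{T-approx}
Given a word $w$ of length $n$ over any alphabet and an integer $\ell\ge1$,
one can find in time $2^\ell n^{O(1)}$ a word $u$ with
\[
\maxocc(w)\le\bigl(\ee(\ell+1)\bigr)^{\lceil n/\ell\rceil}\occ(w,u).
\]
For $\ell=\lceil\log_2n\rceil$ this is a polynomial-time approximation
within a factor $2^{O(n\log\log n/\log n)}$.
\end{Thm}

\begin{proof}
Cut $w$ into $q:=\lceil n/\ell\rceil$ blocks of length at most $\ell$. In
each block, find a most frequent subword by listing all sets of positions
and sorting the words that they spell. Let $u$ be the concatenation of
these subwords, and let $M$ be the product of the values of $\maxocc$ on
the blocks. By (\ref{split}), $\occ(w,u)\ge M$. On the other hand, a word
of length at most $n$ has at most
\[
\binom{n+q}{q}\le\Bigl(\frac{\ee(n+q)}{q}\Bigr)^q
\le\bigl(\ee(\ell+1)\bigr)^q
\]
factorizations into $q$ parts, and each of them contributes at most $M$ to
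(\ref{split}).
\end{proof}

{\em Remark.} Over a fixed alphabet of $k\ge2$ letters, the subword entropy
$\log_2\maxocc(w)$ lies between $n\log_2(1+1/k)-O(\log n)$ and $n$
\cite{Fang}. By Theorem~\ref{T-approx} it therefore has a polynomial-time
approximation scheme. By Theorem~\ref{T-main} it has no fully
polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$.

\subsection{Two Questions}

Our reduction uses runs of logarithmic length. They make sliding so rare
that it can be neglected inside the test word, and the argument does not
apply when the run lengths are bounded.

\begin{Que}
Is {\sc Frequent Subword} NP-complete for binary words whose runs have
length at most some absolute constant?
\end{Que}

Theorems~\ref{T-main} and~\ref{T-approx} place the best approximation
factor achievable in polynomial time at $2^{n^{1-o(1)}}$, unless
$\mathrm P=\mathrm{NP}$. They do not determine the $o(1)$ term.

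\begin{Que}
Can $\maxocc(w)$ be approximated in polynomial time within a factor
$2^{n/(\log n)^A}$ for every constant $A$?
\end{Que}

\begin{thebibliography}{99}

\bibitem{ALMSS}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy,
``Proof verification and the hardness of approximation problems,''
{\em J.~ACM} {\bf 45} (1998), 501--555.

\bibitem{CH}
F.~Casacuberta and C.~de~la~Higuera,
``Computational complexity of problems on probabilistic grammars and
transducers,''
{\em Grammatical Inference: Algorithms and Applications},
Lecture Notes in Comput.\ Sci.\ {\bf 1891}, Springer, Berlin, 2000,
pp.~15--24.

\bibitem{CGV}
B.~Codenotti, I.~Gerace and S.~Vigna,
``Hardness results and spectral techniques for combinatorial problems on
circulant graphs,''
{\em Linear Algebra Appl.} {\bf 285} (1998), 123--142.

\bibitem{Fang}
W.~Fang,
``Maximal number of subword occurrences in a word,''
{\em 35th International Conference on Probabilistic, Combinatorial and
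Asymptotic Methods for the Analysis of Algorithms (AofA 2024)},
LIPIcs {\bf 302}, 2024, pp.~3:1--3:12; full version arXiv:2406.02971.

\bibitem{FGLSS}
U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra and M.~Szegedy,
``Interactive proofs and the hardness of approximating cliques,''
{\em J.~ACM} {\bf 43} (1996), 268--292.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick,
``Analytic Combinatorics,'' Cambridge University Press, Cambridge, 2009.

\bibitem{FSV}
P.~Flajolet, W.~Szpankowski and B.~Vall\'ee,
``Hidden word statistics,''
{\em J.~ACM} {\bf 53} (2006), 147--183.

\bibitem{Lot}
M.~Lothaire,
``Combinatorics on Words,'' Addison-Wesley, Reading, MA, 1983.

\bibitem{LP}
R.~B.~Lyngs\o\ and C.~N.~S.~Pedersen,
``The consensus string problem and the complexity of comparing hidden
Markov models,''
{\em J.~Comput.\ System Sci.} {\bf 65} (2002), 545--569.

\bibitem{Mai}
D.~Maier,
``The complexity of some problems on subsequences and supersequences,''
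{\em J.~ACM} {\bf 25} (1978), 322--336.

\end{thebibliography}
\end{document}
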